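\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cov}{\operatorname{covol}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fr}{\mathfrak{r}}
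\newcommand{\ft}{\mathfrak{t}}

\title[Lattice growth in positive characteristic]{Lattice growth exceeds subgroup growth in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a simply connected simple group of higher rank over a local field of large characteristic $p$. The number of classes of non-uniform lattices of covolume at most $x$ in $H$ is shown to be at most $x^{(1/8+O(1/\log p))\log_p x}$. For split groups not of type $G_2$, $F_4$ or $E_8$, the excess over $1/8$ is shown to be positive and of exact order $1/\log p$. Outside these three types, the leading constant in the growth of lattices is strictly larger than the leading constant in the subgroup growth of any one non-uniform lattice.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a local field of characteristic $p$, let $\bH$ be a simply connected, absolutely almost simple $K$-group of dimension $D$ and $K$-rank at least $2$, and let $H=\bH(K)$. It is assumed throughout that $p$ exceeds a constant depending only on $D$, and that $H$ has a non-uniform lattice, as it does when $\bH$ is split. Outside type $A$, every lattice in $H$ is non-uniform. Denote by $\rho(x)$ the number of non-uniform lattices of covolume at most $x$, counted up to topological automorphisms of $H$, and put
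$$\gamma^-(H)=\liminf_{x\to\infty}\frac{\log_p\rho(x)}{(\log_px)^2},\qquad
\gamma^+(H)=\limsup_{x\to\infty}\frac{\log_p\rho(x)}{(\log_px)^2}.$$
For a lattice $\Gamma$, let $s_x(\Gamma)$ be the number of its subgroups of index at most $x$. A basic question, going back to \cite{bglm}, is whether the subgroups of a single lattice account for the growth of all lattices.

In characteristic zero, the leading constant of subgroup growth was found by Goldfeld, Lubotzky and Pyber \cite{glp} and by Lubotzky and Nikolov \cite{ln}. Belolipetsky and Lubotzky proved in \cite{bl-nonuniform} that, for most simple Lie groups of higher rank, the non-uniform lattices grow with the same leading constant. In \cite{bl-towers} they used class field towers to show that the uniform lattices grow faster.

In characteristic $p$, the subgroup growth of Chevalley groups was studied by Lubotzky \cite{lubotzky} and by Ab\'ert, Nikolov and Szegedy \cite{ans}. Salehi Golsefidy \cite{sg} then proved Lubotzky's conjecture that lattice growth and subgroup growth have the same type, namely $x^{\log x}$. His theorem leaves the leading constants undetermined.

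This paper shows that the two leading constants are different whenever $\bH$ has nontrivial center, and it measures the constant for lattices up to an error which tends to zero with $1/\log p$. With positive constants $c$ and $C$ depending only on $D$, the results are as follows.
\begin{enumerate}[ \mbox{ } 1.]
\item For every $\bH$, one has $\gamma^+(H)\leq\frac18+\frac{C}{\log p}$.
\item If $\bH$ is not of type $G_2$, $F_4$ or $E_8$, then $\gamma^-(H)>\frac18$. If $\bH$ is also split, then
$$\frac18+\frac{c}{\log p}\leq\gamma^-(H)\leq\gamma^+(H)\leq\frac18+\frac{C}{\log p}.$$
\item Outside the same three types there is an $\eta>0$ such that, for every non-uniform lattice $\Gamma$ in $H$ and all large $x$,
$$\rho(x)\geq s_x(\Gamma)^{1+\eta}.$$
\end{enumerate}
Thus the analogue of the theorem of \cite{bl-nonuniform} fails, for instance, for $\SL_n(K)$ with $n\geq3$ and for $\Sp_{2n}(K)$ with $n\geq2$.

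The excess comes from the center. If a principal congruence subgroup is enlarged by the center at each place dividing the level, then its covolume drops by a fixed factor per place, while its elementary abelian $p$-quotient is unchanged. In one global field this saving is negligible, because the norms of the places tend to infinity. In a class field tower with many split places it is a power of the covolume.

Section 1 collects the facts needed about parahoric and arithmetic subgroups, and reduces the counting of subgroups of a finite group to its abelian sections.

In Section 2, the lattices are constructed and the lower bound is proved. The use of class field towers follows \cite{bl-towers}, and the count of subspaces which produces the number $1/8$ is that of Shalev \cite{shalev}.

In Section 3, the upper bound is proved. The main step is the inequality $|U^\ab|\leq C/\vol(U)$, valid for every compact open subgroup $U$ of every form of the group over every local field of characteristic $p$. Graded Lie algebras were used for related estimates by Barnea and Guralnick \cite{bg}, and together with algebraic geometry in \cite{ans} and \cite{sg}. The exact exponent is obtained here from Kempf's theorem on instability, together with Nori's exponential envelope \cite{nori} of a finite linear group.

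\section{Preliminaries}

The letters $c$ and $C$ denote positive constants which depend only on $D$ and may change from line to line. The lower bound on $p$ will be raised finitely many times, always in terms of $D$. Constants implied by $\ll$ and $O$ may depend on $H$. Abelianizations and commutator subgroups of profinite groups are taken in the topological sense.

\subsection{Parahoric Subgroups}\label{parahoric}

Let $F$ be a local field of characteristic $p$ with uniformizer $t$ and residue field $\F_q$, where $q=p^f$. Let $\bG$ be an isotropic, simply connected, absolutely almost simple $F$-group of dimension $D$. Every compact subgroup of $\bG(F)$ lies in a parahoric subgroup $P$. Let $P_r$ be the Moy--Prasad filtration at the barycenter of the facet of $P$, and let $\g=\bigoplus_r\g_r$ be the graded Lie algebra of the corresponding filtration of the Lie algebra of $\bG$. Then $P/P_{0+}=M(\F_q)$ for a connected reductive group $M$ of dimension $m=\dim\g_0$, and $P$ is hyperspecial exactly when $m=D$.

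Since $p$ is large, there is a tame extension of $F$ over which $\bG$ splits and the barycenter becomes hyperspecial. Descent from this extension gives the following standard facts; see \cite{mp} and \cite[\S4]{ry}.
\begin{enumerate}[ \mbox{ } (P1)]
\item For $r>0$ there are $P$-equivariant isomorphisms $P_r/P_{r+}\cong\g_r$, which carry commutators to brackets.
\item The degrees $r$ lie in $\frac1e\Z$ for some $e$ prime to $p$, and multiplication by $t$ identifies $\g_r$ with $\g_{r+1}$. The quotient
$$\h=\g/(t-1)\g=\bigoplus_{i\in\Z/e}\h_i,\qquad \h_i\cong\g_{i/e},$$
is an $\F_q$-form of the simple Lie algebra of the type of $\bG$. The group $M(\F_q)$ acts on $\h$ by graded automorphisms, with a central kernel of order at most $C$.
\end{enumerate}
The Killing form of $\h$ is nondegenerate. Hence $\dim\h_i=\dim\h_{-i}$, and every derivation of $\h$ is inner. For an open subgroup $U$ of $P$, put
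$$\gr U=\bigoplus_{r>0}(U\cap P_r)/(U\cap P_{r+}),$$
which is a graded $\F_p$-subalgebra of $\g_{>0}$ of index $[P_{0+}:U\cap P_{0+}]$.

The Haar measure on $\bG(F)$, and in particular on $H$, is normalized by
\begin{equation}\label{measure}
\vol(P_{0+})=q^{-(D+m)/2}.
\end{equation}
This does not depend on $P$. Indeed, if a smaller parahoric corresponds to a parabolic subgroup of $M$ whose unipotent radical has dimension $u$, then passing to it multiplies both sides by $q^u$.

\begin{lemma}\label{small}
A hyperspecial subgroup is perfect and has volume at most $1$. Every other compact open subgroup has volume at most $q^{-1/4}$.
\end{lemma}

\begin{proof}
If $m<D$, then $\vol(P)\leq(q+1)^mq^{-(D+m)/2}\leq q^{-1/4}$. Suppose that $m=D$. Then $\vol(P)=|M(\F_q)|q^{-D}\leq1$. The group $M(\F_q)$ is perfect, and each nonzero $\g_r$ is its adjoint module, which has no nonzero trivial quotient. Hence $P$ is perfect.

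By \cite{ls}, $M(\F_q)$ acts trivially on any set with fewer than $q^{1/2}$ elements. Let $U$ be a proper open subgroup of $P$. Either the image of $U$ in $M(\F_q)$ is proper, or some $\g_r/(\gr U)_r$ is a nontrivial $M(\F_q)$-module. In both cases $[P:U]\geq q^{1/2}$.
\end{proof}

\subsection{Arithmetic Lattices}\label{arithmetic}

Let $k$ be a global function field of genus $g$ with $q_k$ constants, and write $q_v$ for the norm of a place $v$. Let $\bG$ be an isotropic, simply connected, absolutely almost simple $k$-group, with center $Z$ and adjoint group $\overline\bG$. Suppose given a place $v_0$ and an identification of $(k_{v_0},\bG)$ with $(K,\bH)$; in particular $q_k\ll1$. A coherent family of parahoric subgroups $P_v\subset\bG(k_v)$ defines the \emph{principal lattice}
$$\Lambda=\bG(k)\cap\prod_{v\neq v_0}P_v,$$
which is non-uniform in $H$. Let $\Delta$ be its normalizer in $H$, and let $T$ be the finite set of places $v\neq v_0$ at which $P_v$ is not hyperspecial. The following results will be used.
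\begin{enumerate}[ \mbox{ } (L1)]
\item Every non-uniform lattice in $H$ lies in a maximal lattice, and the latter is of the form $\Delta$. The image of $\Delta$ in the adjoint group lies in $\overline\bG(k)$. This follows from arithmeticity \cite{margulis}, \cite{venkataramana} and from \cite[1.2, 1.4]{bp}.
\item The profinite completion of $\Lambda$ is $\prod_{v\neq v_0}P_v$. This is strong approximation together with the congruence subgroup property for isotropic groups \cite{raghunathan}, \cite{pr}, \cite{gille}.
\item In the normalization \eqref{measure}, Prasad's formula \cite[3.7]{prasad} reads
$$\cov(\Lambda)=q_k^{(g-1)D}\prod_{v\neq v_0}\vol(P_v)^{-1},$$
the Tamagawa number being $1$ by \cite{gl}. The discriminant factor which occurs in \cite{prasad} for outer forms is included here in the factors at the ramified places.
\item If an automorphism of $H$ carries one subgroup of finite index in $\Lambda$ onto another, then it is induced by an automorphism of $\bG$ which is semilinear over an automorphism of $k$ \cite{margulis}, \cite{venkataramana}.
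\item Up to $\Aut(H)$, there are at most $x^{o(\log x)}$ maximal lattices of covolume at most $x$ \cite{sg}.
\end{enumerate}

\begin{lemma}\label{normalizer}
The image of $\Lambda$ has index at most $C^{g+|T|+1}$ in the normalizer of $\Lambda$ in $\overline\bG(k)$. Consequently $[\Delta:\Lambda]\leq C^{g+|T|+1}$.
\end{lemma}

\begin{proof}
An element which normalizes $\Lambda$ normalizes every $P_v$, and parahoric subgroups of $\bG(k_v)$ are their own normalizers. The connecting map therefore embeds the quotient in question in $H^1(k,Z)$. At a hyperspecial place the normalizer of $P_v$ is the group of integral points of $\overline\bG$, so the classes obtained are unramified outside $T\cup\{v_0\}$.

A cocycle is a homomorphism to $Z\rtimes\Aut(Z)$, a group of order prime to $p$. It thus factors through the tame fundamental group of the complement of $T\cup\{v_0\}$. That group has at most $2g+|T|+2$ topological generators, and a cocycle is determined by its values on them.
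\end{proof}

\subsection{Finite Abelian Groups}

The next estimate is a variant of those in \cite{glp}. The numbers $r$ and $y$ need not be integers.

\begin{lemma}\label{abelian}
Let $A$ be an abelian group of order at most $p^r$, where $r>0$. Suppose that $A$ has a subgroup $E$ of index at most $J$ generated by at most $r$ elements. Then the number of subgroups of $A$ of index $p^y$ is at most
$$p^{\,y(r-y)+2r}\,J^{\,r+\log_2J}.$$
\end{lemma}

\begin{proof}
For each prime $\ell$ and each $i\geq1$, let $\lambda=\lambda_{\ell,i}$ be the dimension of $\ell^{i-1}A/\ell^iA$. All sums and products below run over the pairs $(\ell,i)$ with $\lambda\neq0$. A quotient of $A$ has corresponding invariants $\mu\leq\lambda$, for which there are at most $\prod(\lambda+1)\leq|A|$ choices. By Birkhoff's formula, the number of subgroups whose quotient has given invariants is
$$\prod\ell^{\,\mu_{\ell,i+1}(\lambda_{\ell,i}-\mu_{\ell,i})}
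\binom{\lambda_{\ell,i}-\mu_{\ell,i+1}}{\mu_{\ell,i}-\mu_{\ell,i+1}}_{\!\ell}
\leq|A|\prod\ell^{\,\mu(\lambda-\mu)}.$$
Put $j=\max(\lambda-r,0)$. The invariants of $A/E$ are at least the numbers $j$, so $\prod\ell^j\leq J$ and $\lambda\leq r+\log_2J$. Moreover,
$$\mu(\lambda-\mu)\leq r\big(\mu-\mu^2/\lambda\big)+j\lambda.$$
Now $\sum\mu\log_p\ell=y$ and $\sum\lambda\log_p\ell\leq r$, so the Cauchy--Schwarz inequality gives $\sum(\mu^2/\lambda)\log_p\ell\geq y^2/r$. Therefore
$$\sum\mu(\lambda-\mu)\log_p\ell\leq ry-y^2+(r+\log_2J)\log_pJ,$$
as required.
\end{proof}

\subsection{Abelian Sections}

Three theorems about a finite group $Y$ and an integer $n$ are needed. In each of them, ``bounded'' means bounded in terms of $n$.
\begin{enumerate}[ \mbox{ } (F1)]
\item If $Y_0\leq Y$ and $[Y_0:Y_0\cap Y_0^y]\leq n$ for all $y\in Y$, then there is a normal subgroup $N$ of $Y$ such that $Y_0\cap N$ has bounded index in both $Y_0$ and $N$ \cite{schlichting}, \cite{bergman}.
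\item If, for any $n$ elements of $Y$, two of their $n!$ ordered products coincide, then $Y$ has a subgroup of bounded index whose commutator subgroup has bounded order \cite{ep}.
\item If $Y_0\leq Y$, and a random element of $Y_0$ commutes with a random element of $Y$ with probability at least $1/n$, then there are subgroups $Y'\trianglelefteq Y$ and $Y_0'\leq Y_0$, both of bounded index, such that $[Y',Y_0']$ has bounded order \cite{ds}.
\end{enumerate}
The idea of controlling commutators by a few chosen elements, used in the next proof, goes back to Sims \cite{sims}.

\begin{prop}\label{sections}
For every $\epsilon>0$ there is a constant $c_\epsilon$ with the following property. For any finite group $X$ and any $n\geq1$, the number of subgroups of $X$ of index at most $n$ is at most
$$|X|^{\epsilon\log|X|+c_\epsilon}\cdot\max_{A\leq X}\#\big\{Y:[A,A]\leq Y\leq A,\ [X:Y]\leq c_\epsilon n\big\}.$$
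\end{prop}

\begin{proof}
In this proof, ``bounded'' and $O(1)$ refer to $\epsilon$ alone. Every subgroup of $X$ is generated by at most $\log_2|X|$ elements, so it has $|X|^{O(1)}$ subgroups of bounded index. It also has $|X|^{O(1)}$ overgroups in which it has bounded index. Put $w=\exp(2/\epsilon)$, and fix $Y\leq X$.

Choose $u\geq0$ elements of $Y$, generating a subgroup $Y_0$, so as to maximize $|Y_0|w^{-u}$. Then $u\leq\frac\epsilon2\log|X|$, and adjoining any $i$ elements of $Y$ to $Y_0$ multiplies its order by at most $w^i$. The case $i=1$ shows that (F1) applies; let $N$ be the resulting normal subgroup. Any $i$ elements of $Y/N$ generate a group of order at most $[Y_0:Y_0\cap N]w^i$, and this is less than $i!$ for some bounded $i$. By (F2), there are subgroups $N\leq B_0\trianglelefteq Y_1\leq Y$ such that $Y_1/B_0$ is abelian and the indices $[Y:Y_1]$ and $[B_0:N]$ are bounded. Given $Y_0$, there are $|X|^{O(1)}$ possibilities for $B_0$.

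Next choose $u'\geq0$ elements of $Y_1/B_0$, with common centralizer $X_1$ in $N_X(B_0)/B_0$, so as to minimize $|X_1|w^{u'}$. Again $u'\leq\frac\epsilon2\log|X|$. The abelian group $Y_1/B_0$ lies in $X_1$, and each of its elements has at most $w$ conjugates in $X_1$. By (F3), there are subgroups $X_2\trianglelefteq X_1$ and $Y_2\leq Y_1/B_0$ of bounded index such that $E=[X_2,Y_2]$ has bounded order. The group $E$ is normal in $X_2$. Let $B\leq A\leq X$ be the inverse images of $E$ and of the center of $X_2/E$.

The section $A/B$ is abelian. As $Y$ varies, there are at most $|X|^{\epsilon\log|X|+O(1)}$ possibilities for the pair $(A,B)$. The image of $Y_2\cap X_2$ is central in $X_2/E$, so $Y\cap A$ has bounded index in $Y$. Since $B_0\leq Y\cap A$, the group $Y\cap A$ also has bounded index in $Y^\ast=(Y\cap A)B$. Thus $Y^\ast$ lies between $[A,A]$ and $A$, its index in $X$ is at most a bounded multiple of $[X:Y]$, and it determines $Y$ up to $|X|^{O(1)}$ possibilities.
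\end{proof}

\section{A Lower Bound for Lattice Growth}

In this section $\bH$ is not of type $G_2$, $F_4$ or $E_8$, so that its center has order at least $2$. By (L1), there is a triple $(k_0,v_0,\bG)$ as in Section \ref{arithmetic}. Fix one, write $k_0$ as a separable extension of $\F_p(t)$ of degree $n_0$, and fix a finite Galois extension $k_0'$ of $k_0$ over which $\bG$ is split and $Z$ is constant. Implied constants may depend on these choices. If $\bH$ is split, take $k_0=\F_p(t)$, take $\bG$ split, and take for $k_0'$ a constant field extension of degree at most $C$.

\subsection{Class Field Tower}

The Golod--Shafarevich criterion takes the following form in odd characteristic \cite[\S2.7]{nx}. Let $\Sigma$ be a finite nonempty set of places of a global function field $k_1$. Suppose that $k_1$ has an unramified extension with group $(\Z/2)^d$ in which $\Sigma$ splits completely, where
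$$d\geq2+2\sqrt{|\Sigma|+1}.$$
Then $k_1$ has an infinite unramified pro-$2$ extension in which $\Sigma$ splits completely.

\begin{prop}\label{tower}
There is a power $Q$ of $p$ with the following property. For every large integer $\sigma$, there are a finite extension $k$ of $k_0$, a principal lattice $\Lambda\subset\bG(k)$ in $H$ with all $P_v$ maximal, and a set $\Sigma$ of $\sigma$ places of $k$ other than $v_0$, such that
\begin{enumerate}[ \mbox{ } 1.]
\item for $v\in\Sigma$, one has $q_v=Q^2$ and $|Z(k_v)|\geq2$, and $P_v$ is hyperspecial;
\item $\cov(\Lambda)\leq2^{\sigma/2}$;
\item $g\geq2$ and $g+|T|=O(\sigma)$.
\end{enumerate}
If $\bH$ is split, then one may take $Q\leq p^C$.
\end{prop}

\begin{proof}
Let $a$ be a large integer, to be fixed at the end, and let $b=\lceil a^2/8\rceil$. Choose an even $d=O(\log a)$ for which $\F_p[t]$ has at least $2a+4$ monic irreducible polynomials of degree $d$ which are unramified in $k_0'$ and do not vanish at $v_0$. The completion of $k_0$ at $v_0$ has four square classes. Hence $a$ disjoint pairs of these polynomials can be chosen whose products $\alpha_1,\dots,\alpha_a$ are squares at $v_0$. Put
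$$k_1=k_0\big(\sqrt{\alpha_1\cdots\alpha_a}\big),\qquad E=k_0\big(\sqrt{\alpha_1},\dots,\sqrt{\alpha_a}\big).$$
The fields $k_0(\sqrt{\alpha_i})$ have disjoint nonempty sets of ramified places. So $E/k_1$ is unramified with group $(\Z/2)^{a-1}$. The place $v_0$ splits completely in $E$. If a place of $k_0$ is inert in $k_1$, then its decomposition group in $E$ is cyclic, hence of order $2$, so the place of $k_1$ above it splits completely in $E$.

Let $Q$ be the least power of the number of constants of $k_0'$ such that $Q\geq a^4$. The quadratic extension $k_1k_0'/k_0'$ is ramified, and $k_1k_0'$ has genus $O(ad)$. By Weil's bound, $Q/2+O(ad\sqrt Q)$ of the $\F_Q$-points on the curve of $k_0'$ do not lift to this double cover. Only $O(\sqrt Q)$ of them lie over a place of $k_0$ which has norm less than $Q$ or ramifies in $k_0'$. For large $a$ there are therefore at least $b$ places of $k_0$ of norm $Q$ which split completely in $k_0'$ and are inert in $k_1$. Choose $b$ of them, and let $\Sigma_1$ be the set of places of $k_1$ above these.

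Since $a-1\geq2+2\sqrt{b+2}$, the criterion applies to the set consisting of $\Sigma_1$ and one place above $v_0$. Thus, for every power $n$ of $2$, the field $k_1$ has an unramified extension $k$ of degree $n$ in which these places split completely. Given $\sigma\geq b$, choose $n$ with $nb/2<\sigma\leq nb$, and let $\Sigma$ consist of $\sigma$ places above $\Sigma_1$. Choose a place of $k$ above $v_0$ with completion $K$, and call it $v_0$ again. At every other place take $P_v$ maximal, and hyperspecial whenever possible, so as to form a coherent family. The first assertion holds. The third holds by the Riemann--Hurwitz formula and because $T$ lies above a fixed finite set $T_0$ of places of $k_0$.

It remains to estimate the factors in (L3). The Riemann--Hurwitz formula gives
$$q_k^{g-1}\leq\big(q_{k_0}^{2g_0-2}\,p^{adn_0}\big)^n,$$
where $g_0$ is the genus of $k_0$. The hyperspecial places contribute at most $\zeta_k(2)^D\leq2^{2nn_0D}$. By \eqref{measure}, the places in $T$ contribute at most $\prod_{v\in T_0}q_v^{2nD}$. Hence
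$$\log\cov(\Lambda)\leq c_0\,nad\log p,$$
where $c_0$ does not depend on $a$ or $n$. Fix $a$ so large that $c_0ad\log p\leq\frac14b\log2$. Then $\cov(\Lambda)\leq2^{nb/4}\leq2^{\sigma/2}$.

If $\bH$ is split, then $n_0=1$, $g_0=0$ and $T_0$ is empty. In this case $c_0$ and the constants in the count of places depend only on $D$. One may then take $a=p$ and $d=2$, which gives $Q\leq p^C$.
\end{proof}

\subsection{Counting Lattices}

Keep the notation of Proposition \ref{tower}, and define
$$A=\big\{\lambda\in\Lambda:\lambda\in Z(k_v)P_{v,1}\text{ for all }v\in\Sigma\big\}.$$
The product $Z(k_v)P_{v,1}$ is direct, and its volume is at least $2Q^{-2D}$. Put
$$r=2D\sigma\log_pQ,\qquad\delta=\frac{\log2}{4D\log Q}.$$
Since $\vol(P_v)\leq1$, it follows that
$$\cov(A)\leq2^{\sigma/2}\big(Q^{2D}/2\big)^\sigma=p^{(1-\delta)r}.$$
By (L2), $A$ maps onto $\prod_{v\in\Sigma}P_{v,1}/P_{v,2}$, which is an $\F_p$-vector space of dimension $r$.

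Consider the subspaces of codimension $\lfloor r/3\rfloor$. There are at least $p^{2r^2/9-O(r)}$ of them. A given nonzero linear form vanishes on a proportion at most $p^{-2r/3}$ of them, so the proportion which fail to project onto some factor $P_{v,1}/P_{v,2}$ is at most $\sigma Q^{2D}p^{-2r/3}$, and this tends to zero. Let $\mathcal F$ be the set of inverse images in $A$ of those subspaces which project onto every factor. Then
\begin{equation}\label{family}
|\mathcal F|\geq p^{2r^2/9-O(r)},\qquad\cov(\Gamma)\leq p^{(4/3-\delta)r}\ \text{ for }\Gamma\in\mathcal F.
\end{equation}

\begin{lemma}\label{classes}
An $\Aut(H)$-class contains at most $p^{O(r)}$ members of $\mathcal F$.
\end{lemma}

\begin{proof}
Suppose that $\phi\in\Aut(H)$ carries $\Gamma\in\mathcal F$ to another member of $\mathcal F$. By (L4), $\phi$ is induced by a semilinear automorphism of $\bG$, which permutes the groups $\bG(k_v)$ with $v\neq v_0$. The closure in $\bG(k_v)$ of a member of $\mathcal F$ is $Z(k_v)P_{v,1}$ if $v\in\Sigma$, and is $P_v$ otherwise. In either case its normalizer is $P_v$, because a maximal parahoric subgroup is a maximal subgroup of $\bG(k_v)$. Hence $\phi$ permutes the $P_v$, and $\phi(\Lambda)=\Lambda$.

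By Lemma \ref{normalizer}, the conjugations by elements of $\Lambda$ have index at most $6|\Aut(k)|C^{g+|T|+1}$ among the semilinear automorphisms which preserve $\Lambda$. The order of $\Aut(k)$ is bounded by a polynomial in $g$ \cite{stichtenoth}, so this index is $p^{O(r)}$. Finally, $\Gamma$ has at most $[\Lambda:\Gamma]\leq p^{4r/3}$ conjugates in $\Lambda$.
\end{proof}

These estimates combine to give the lower bound.

\begin{theorem}\label{lower}
If $\bH$ is not of type $G_2$, $F_4$ or $E_8$, then $\gamma^-(H)>1/8$. If $\bH$ is also split, then $\gamma^-(H)\geq1/8+c/\log p$.
\end{theorem}

\begin{proof}
Given a large $x$, take the largest $\sigma$ with $p^{(4/3-\delta)r}\leq x$. Then $\log_px=(4/3-\delta)r+O(1)$. By \eqref{family} and Lemma \ref{classes},
$$\gamma^-(H)\geq\frac{2/9}{(4/3-\delta)^2}\geq\frac18+\frac{3\delta}{16}.$$
If $\bH$ is split, then $Q\leq p^C$, so that $\delta\geq c/\log p$.
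\end{proof}

\section{An Upper Bound for Lattice Growth}

In this section $\bH$ is of arbitrary type.

\subsection{Compact Open Subgroups}

The notation is that of Section \ref{parahoric}. Let $\fG$ be the $t$-adic completion of $\g\otimes_{\F_p}\Fb$. It is a product of $f$ Lie algebras over $\Fb((t))$, one for each embedding of $\F_q$ in $\Fb$. An $\Fb$-subspace $V$ of $\fG$ is called \emph{admissible} if $\fG_{>a}\subset V\subset\fG_{>-a}$ for some $a>0$. For such $V$, put
$$\nu(V)=\tfrac12f(D+m)+\dim(\fG_{>0}/\fG_{>a})-\dim(V/\fG_{>a}).$$

\begin{lemma}\label{bracket}
If $V_1,V_2,V_3$ are admissible and $[V_1,V_2]\subset V_3$, then
$$\nu(V_3)\leq\nu(V_1)+\nu(V_2).$$
\end{lemma}

\begin{proof}
Fix $a$ and the three numbers $\nu(V_i)$. The triples with $[V_1,V_2]\subset V_3$ form a closed subvariety of a product of Grassmannians. Let $\mathcal O=\Fb[[t]]^f$. The group $\mathcal O^\times\times\mathcal O^\times$ acts on this variety by
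$$(u,u')\cdot(V_1,V_2,V_3)=(uV_1,u'V_2,uu'V_3),$$
through a connected commutative algebraic group. By Borel's fixed point theorem, the triple may be assumed to be fixed. Since $\mathcal O$ is spanned by its units, each $V_i$ is then an $\mathcal O$-lattice. The $f$ factors can now be treated separately, so let $f=1$, and write $\h$ for its extension to $\Fb$.

Extend scalars to $\Fb((\tau))$, where $\tau^e=t$. By (P2), $\fG$ becomes $\h((\tau))$, with $\g_{i/e}$ identified with $\tau^i\h_i$. The lattice $V_j$ becomes $a_j\h[[\tau]]$ for some linear automorphism $a_j$, and
$$\val_\tau\det a_j=e\,\nu(V_j).$$
It is enough to check this formula for the one lattice $\fG_{>0}$. There the left side is $\sum_{i=1}^ei\dim\h_i$, which equals $e(D+m)/2$ because $\dim\h_i=\dim\h_{-i}$.

Regard the bracket as a vector $\beta\in\h^\ast\otimes\h^\ast\otimes\h$, a representation of $\SL(\h)^3$. By Kempf's theorem \cite[3.5]{kempf}, the stabilizer of a nonzero unstable vector lies in a proper parabolic subgroup. The stabilizer of $\beta$ contains the adjoint group, embedded diagonally, and this group is irreducible on each factor. So $\beta$ is semistable: there is a homogeneous invariant polynomial $\Phi$ of degree $n>0$ with $\Phi(\beta)\neq0$. The tensor $\beta'=a_3^{-1}\circ\beta\circ(a_1\otimes a_2)$ has coefficients in $\Fb[[\tau]]$, and
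$$\Phi(\beta')^D=\left(\frac{\det a_1\det a_2}{\det a_3}\right)^n\Phi(\beta)^D.$$
Taking valuations proves the lemma.
\end{proof}

\begin{prop}\label{local}
For every compact open subgroup $U$ of $\bG(F)$, there is an integer $z\geq0$ with the following properties.
\begin{enumerate}[ \mbox{ } 1.]
\item The $p$-part of $U^\ab$ has order at most $Cq^{-z}\vol(U)^{-1}$.
\item The prime-to-$p$ part of $U^\ab$ has order at most $Cq^z$, and it has a subgroup of index at most $C$ generated by $z$ elements.
\end{enumerate}
In particular, $|U^\ab|\leq C/\vol(U)$.
\end{prop}

\begin{proof}
Let $P$ be minimal among the parahoric subgroups containing $U$, and put $U^+=U\cap P_{0+}$. The group $U/U^+$ lies in no proper parabolic subgroup of $M(\F_q)$, so by \cite{bt} it has no nontrivial normal $p$-subgroup. By (P2), the same is true of its image $R$ in $\GL(\h)$.

The theorem of Larsen and Pink \cite[Theorem 0.2]{lp} now provides normal subgroups $S\leq R_1$ of $R$ such that $[R:R_1]\leq C$, the group $S$ is abelian of order prime to $p$, and $R_1/S$ is a product of simple groups of Lie type in characteristic $p$. Let $R^+$ be the subgroup generated by the $p$-elements of $R$. Then $R_1\subset R^+S$. A $p$-element permutes the weights of $S$ on $\h$. There are at most $D<p$ weights, so it fixes each of them. Hence $R^+$ centralizes $S$.

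Two algebraic groups are attached to $S$ and $R^+$. First, consider the graded automorphisms of $\h$ which lie in the linear span of $S$. They act by scalars on the weight spaces of $S$, and by B\'ezout's theorem they form a group with at most $C$ components. Its identity component $\bT_0$ is an $\F_q$-torus; let $z=\dim\bT_0$. The subgroup $S\cap\bT_0(\F_q)$ has index at most $C$ in $S$, it is generated by $z$ elements, and its order is at most $(q+1)^z$. Since $R_1/S$ is perfect, the image of $S$ in $R^\ab$ has index at most $C$. It follows that $(U/U^+)^\ab$ has order prime to $p$, and that the second assertion holds.

The torus $\bT_0$ acts on $\h^S$ by scalars which preserve the Killing form, and this form is nondegenerate on $\h^S$. Being connected, $\bT_0$ acts trivially there. Let $\bT$ be the restriction of scalars of $\bT_0$ to $\F_p$. It acts on $\fG$, and its Lie algebra over $\Fb$ is a subspace $\ft\subset\fG_0$ of dimension $fz$.

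Second, for a $p$-element $u\in R$, consider the operators $\exp(\theta\log u)$ on $\h\otimes_{\F_p}\Fb$, where $\theta\in\Fb$. They are automorphisms, because the required identity has degree at most $2D<p$ in $\theta$ and holds for all $\theta\in\F_p$. Let $\bR$ be the group generated by these one-parameter subgroups. It is a connected $\F_p$-group with semisimple reductive quotient, so
$$|R^+|\leq|\bR(\F_p)|\leq p^{\dim\bR}.$$
Its Lie algebra is a subspace $\fr\subset\fG_0$, and $\bR$ commutes with $\bT$. On each weight space of $S$ in each of the $f$ factors of $\h\otimes_{\F_p}\Fb$, the algebra $\ft$ acts by scalars and $\fr$ acts with trace zero. Since $p>D$, this gives $\fr\cap\ft=0$.

Now let $L=\gr U$, and let $N$ be the sum of $[L,L]$ and the spaces $(u-1)L$ for $u\in R$. Then $N$ has finite index in $L$, since $\h$ is perfect. By (P1), $N$ is contained in the graded Lie algebra of $[U,U]$. The $p$-part of $U^\ab$ is the image of $U^+$, so its order is at most $|L/N|$. From here on, let $L$ and $N$ denote the corresponding admissible subspaces of $\fG$. By \eqref{measure}, $\vol(U^+)=p^{-\nu(L)}$, so
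\begin{equation}\label{volU}
\vol(U)\leq Cp^{\,\dim\fr+fz-\nu(L)}.
\end{equation}
The operator $\exp(\theta\log u)-1$ is a polynomial in $u-1$ without constant term. Hence $\bR$ preserves $L$ and $N$ and acts trivially on $L/N$, and therefore
$$[\fr+L,L]\subset N.$$

The torus $\bT$ need not preserve $L$, so a degeneration is required. Let $L'$ be the sum of the weight spaces of $S$ in $L$ with nontrivial weight. Then $L=L^S\oplus L'$ and $N=N^S\oplus L'$. Choose a $\bT$-fixed point $L''$ in the closure of the $\bT$-orbit of $L'$ in the appropriate Grassmannian, and put
$$\widetilde L=L^S\oplus L'',\qquad\widetilde N=N^S\oplus L''.$$
These spaces have the same values of $\nu$ as $L$ and $N$. The torus $\bT$ fixes $\fG^S$ and $\fr$ pointwise, so the closed condition above passes to the limit: $[\fr+\widetilde L,\widetilde L]\subset\widetilde N$. In addition, $[\ft,\widetilde L]\subset L''\subset\widetilde N$ and $[\fr+\ft,\ft]=0$. Lemma \ref{bracket} thus applies to
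$$V_1=\fr\oplus\ft\oplus\widetilde L,\qquad V_2=\ft\oplus\widetilde L,\qquad V_3=\widetilde N.$$
It gives
$$\dim L/N=\nu(N)-\nu(L)\leq\nu(L)-\dim\fr-2fz.$$
Together with \eqref{volU}, this proves the first assertion.
\end{proof}

A bound for the level in terms of the index will also be needed; compare \cite{lubotzky} and \cite{sg}.

\begin{lemma}\label{level}
An open subgroup $U$ of index $n$ in $P$ contains $P_r$ whenever $r>1+2\log_qn$.
\end{lemma}

\begin{proof}
Let $L=\gr U$, and let $c_a$ be the codimension of $L_a$ in $\g_a$ over $\F_p$, so that $\sum_{a>0}c_a\leq f\log_qn$. It suffices to show that $L_r=\g_r$ for every $r$ in the stated range. There are at least $r-1$ integers $j$ with $0\leq j<r-1$, so one of them satisfies
$$\sum_{j<a\leq j+1}(c_a+c_{r-a})<f.$$
Since $\h$ is perfect, $\g_r$ is the sum of the spaces $[\g_a,\g_{r-a}]$ for $j<a\leq j+1$. A nonzero $\F_p$-linear form on $\g_r$ therefore induces a nonzero pairing on one of these products $\g_a\times\g_{r-a}$. This pairing is the trace of an $\F_q$-bilinear form, so its rank is at least $f$. It cannot vanish on $L_a\times L_{r-a}$, and so the linear form does not vanish on $L_r$.
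\end{proof}

\subsection{Counting Lattices}

Let $\Lambda$ and $\Delta$ be as in Section \ref{arithmetic}. All estimates below are uniform in these groups.

Let $A$ be a subgroup of finite index in $\Delta$. By (L2), the profinite completion of $A\cap\Lambda$ is an open subgroup $U$ of $\prod_{v\neq v_0}P_v$. Enumerate the places, and let $U_v$ be the projection to $P_v$ of $U\cap\prod_{w\geq v}P_w$. Then $\prod[P_v:U_v]=[\Lambda:A\cap\Lambda]$, and (L3) gives
\begin{equation}\label{covolume}
\cov(A\cap\Lambda)=q_k^{(g-1)D}\prod_{v\neq v_0}\vol(U_v)^{-1}.
\end{equation}
Let $\Sigma(A)$ be the finite set of places at which $U_v$ is not hyperspecial. It contains $T$. Put
$$s=s(A)=g+|\Sigma(A)|+1.$$
By Lemma \ref{normalizer}, $\cov(A\cap\Lambda)\leq C^s\cov(A)$, and it may be assumed that this $C$ is at most $p^{1/8}$. Lemma \ref{small} and \eqref{covolume} then give
\begin{equation}\label{places}
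p^s\ll q_k^g\prod_{v\in\Sigma(A)}q_v\ll\cov(A)^8,\qquad\cov(A\cap\Lambda)\ll\cov(A)^2.
\end{equation}
In particular, covolumes are bounded below.

\begin{lemma}\label{global}
Let $A^\ab$ be the abelianization of the profinite completion of $A$. There is a positive number
$$r\leq\log_p\cov(A)+Cs/\log p+O(1)$$
such that $|A^\ab|\leq p^r$, and such that $A^\ab$ has a subgroup of index at most $C^s$ generated by at most $r$ elements.
\end{lemma}

\begin{proof}
The images of the groups $U\cap\prod_{w\geq v}P_w$ filter $A^\ab$. The top quotient has order at most $C^s$, and the other quotients are images of the groups $U_v^\ab$. These are trivial for $v\notin\Sigma(A)$, by Lemma \ref{small}.

For $v\in\Sigma(A)$, Proposition \ref{local} shows that $|U_v^\ab|\leq C/\vol(U_v)$. It also gives a subgroup of $U_v^\ab$ of index at most $C$ generated by at most $\log_p(C/\vol(U_v))$ elements, namely generators of the $p$-part together with $z$ further elements. Lifts of all these elements generate a subgroup of $A^\ab$ of index at most $C^s$. The lemma now follows from \eqref{covolume}.
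\end{proof}

\begin{lemma}\label{quotient}
For large $x$, there is a set of at most $x^C$ normal subgroups of $\Delta$, each of index at most $x^C$, such that every lattice $\Gamma\leq\Delta$ of covolume at most $x$ contains one of them.
\end{lemma}

\begin{proof}
Define $U$ and $U_v$ as above for $A=\Gamma$. Let $U_v'$ be the projection to $P_v$ of $U\cap\prod_{w\leq v}P_w$, and put $W_v=U_v\cap U_v'$. The commutator of an element supported at places $w\geq v$ with one supported at places $w\leq v$ is supported at $v$. Hence $U$ contains $\prod_v[W_v,W_v]$.

Let $\Sigma$ be the set of places at which $W_v$ is not hyperspecial. Outside $\Sigma$ one has $[W_v,W_v]=P_v$. The formulas \eqref{covolume} and \eqref{places} hold for the $U_v'$ as well as for the $U_v$. So the products over $\Sigma$ of $q_v$, of $[P_v:W_v]$ and of $\vol(W_v)^{-1}$ are all at most $x^C$. By Proposition \ref{local}, the same is true of the product of the indices $[P_v:[W_v,W_v]]$. Lemma \ref{level} then gives positive integers $r_v$ with $\prod_{v\in\Sigma}q_v^{r_v}\leq x^C$ such that $\Gamma$ contains
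$$\big\{\lambda\in\Lambda:\lambda\in P_{v,r_v}\text{ for all }v\in\Sigma\big\}.$$

This subgroup is normal in $\Delta$, since $\Delta$ fixes the barycenter of the facet of each $P_v$, and its index is at most $x^C$. It is determined by the divisor $\sum r_vv$. The number of effective divisors of norm at most $y$ is at most $y^2\zeta_k(2)$, and $\zeta_k(2)\leq C^{g+1}\leq x^C$ by Weil's theorem and \eqref{places}.
\end{proof}

\begin{prop}\label{count}
Let $\xi=\log_px$, and let $s^\ast$ be an upper bound for $s(A)$ over all lattices $A\leq\Delta$ of covolume at most $x^2$. The logarithm to the base $p$ of the number of lattices in $\Delta$ of covolume at most $x$ is at most
$$\frac{\xi^2}8+\frac{Cs^\ast\xi}{\log p}+o(\xi^2),$$
uniformly in $\Delta$.
\end{prop}

\begin{proof}
Fix $\epsilon>0$, and apply Proposition \ref{sections} to each of the finite quotients of $\Delta$ given by Lemma \ref{quotient}. At the cost of a factor $x^{C\epsilon\log x+O_\epsilon(1)}$, it remains to count the subgroups of index $p^y$ in $A^\ab$, for one lattice $A\leq\Delta$ and one $y\geq0$ satisfying
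$$\log_p\cov(A)+y\leq\xi+O_\epsilon(1).$$
For large $x$ one has $s=s(A)\leq s^\ast$. By \eqref{places}, both $s$ and $y$ are at most $C\xi$.

Apply Lemma \ref{abelian}, with $r$ as in Lemma \ref{global} and $J=C^s$. The logarithm of the number of subgroups is at most
$$y(r-y)+2r+(r+Cs)\frac{Cs}{\log p}\ \leq\ y(\xi-2y)+\frac{Cs\xi}{\log p}+O_\epsilon(\xi).$$
Since $y(\xi-2y)\leq\xi^2/8$ and $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

The main theorem is now obtained by summing over the maximal lattices.

\begin{theorem}\label{main}
Let $p$ be sufficiently large in terms of $D$. Then
$$\gamma^+(H)\leq\frac18+\frac{C}{\log p}.$$
If $\bH$ is not of type $G_2$, $F_4$ or $E_8$, then $\gamma^-(H)>1/8$; if moreover $\bH$ is split, then
$$\frac18+\frac{c}{\log p}\leq\gamma^-(H)\leq\gamma^+(H)\leq\frac18+\frac{C}{\log p}.$$
The positive constants $c$ and $C$ depend only on $D$.
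\end{theorem}

\begin{proof}
By (L1) and (L5), every class counted by $\rho(x)$ has a representative in one of $x^{o(\log x)}$ groups $\Delta$. By \eqref{places}, Proposition \ref{count} applies to each of them with $s^\ast=16\xi+O(1)$. This gives the upper bound. The lower bounds are Theorem \ref{lower}.
\end{proof}

\begin{corollary}
If $\bH$ is not of type $G_2$, $F_4$ or $E_8$, then there is an $\eta>0$ such that every non-uniform lattice $\Gamma$ in $H$ satisfies $\rho(x)\geq s_x(\Gamma)^{1+\eta}$ for all large $x$.
\end{corollary}

\begin{proof}
By (L1), $\Gamma$ lies in a group $\Delta$, which is now fixed. Its field $k$ has only finitely many places of each norm, so \eqref{places} allows the choice $s^\ast=o(\xi)$ in Proposition \ref{count}. Hence $\log_ps_x(\Gamma)\leq(1/8+o(1))\xi^2$. Any $\eta$ with $0<\eta<8\gamma^-(H)-1$ has the required property.
\end{proof}

The exact values of $\gamma^-(H)$ and $\gamma^+(H)$ are not determined here, and it is not shown that they are equal. The construction of Section 2 improves with the number of places of small degree that a curve of large genus can have, and the optimal such number is unknown even for rational points over a prime field. The uniform lattices in type $A$ are left out because the upper bound uses the congruence subgroup property.

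\begin{thebibliography}{99}

\bibitem{ans} M. Ab\'ert, N. Nikolov and B. Szegedy, \emph{Congruence subgroup growth of arithmetic groups in positive characteristic}, Duke Math. J. \textbf{117} (2003).

\bibitem{bg} Y. Barnea and R. Guralnick, \emph{Subgroup growth in some pro-$p$ groups}, Proc. Amer. Math. Soc. \textbf{130} (2002).

\bibitem{bl-towers} M. Belolipetsky and A. Lubotzky, \emph{Manifolds counting and class field towers}, Adv. Math. \textbf{229} (2012).

\bibitem{bl-nonuniform} M. Belolipetsky and A. Lubotzky, \emph{Counting non-uniform lattices}, Israel J. Math. \textbf{232} (2019).

\bibitem{bergman} G. M. Bergman and H. W. Lenstra, Jr., \emph{Subgroups close to normal subgroups}, J. Algebra \textbf{127} (1989).

\bibitem{bp} A. Borel and G. Prasad, \emph{Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups}, Publ. Math. IH\'ES \textbf{69} (1989).

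\bibitem{bt} A. Borel and J. Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I}, Invent. Math. \textbf{12} (1971).

\bibitem{bglm} M. Burger, T. Gelander, A. Lubotzky and S. Mozes, \emph{Counting hyperbolic manifolds}, Geom. Funct. Anal. \textbf{12} (2002).

\bibitem{ds} E. Detomi and P. Shumyatsky, \emph{On the commuting probability for subgroups of a finite group}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{152} (2022).

\bibitem{ep} M. I. Elashiry and D. S. Passman, \emph{Rewritable groups}, J. Algebra \textbf{345} (2011).

\bibitem{gl} D. Gaitsgory and J. Lurie, \emph{Weil's Conjecture for Function Fields}, manuscript (2014); Volume I, Ann. of Math. Stud. \textbf{199}, Princeton University Press, 2019.

\bibitem{gille} P. Gille, \emph{Le probl\`eme de Kneser--Tits}, Ast\'erisque \textbf{326} (2009).

\bibitem{glp} D. Goldfeld, A. Lubotzky and L. Pyber, \emph{Counting congruence subgroups}, Acta Math. \textbf{193} (2004).

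\bibitem{kempf} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978).

\bibitem{ls} V. Landazuri and G. M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974).

\bibitem{lp} M. Larsen and R. Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem{lubotzky} A. Lubotzky, \emph{Subgroup growth and congruence subgroups}, Invent. Math. \textbf{119} (1995).

\bibitem{ln} A. Lubotzky and N. Nikolov, \emph{Subgroup growth of lattices in semisimple Lie groups}, Acta Math. \textbf{193} (2004).

\bibitem{margulis} G. A. Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem{mp} A. Moy and G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. \textbf{116} (1994).

\bibitem{nx} H. Niederreiter and C. Xing, \emph{Rational Points on Curves over Finite Fields}, Cambridge University Press, 2001.

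\bibitem{nori} M. V. Nori, \emph{On subgroups of $\GL_n(\F_p)$}, Invent. Math. \textbf{88} (1987).

\bibitem{prasad} G. Prasad, \emph{Volumes of $S$-arithmetic quotients of semi-simple groups}, Publ. Math. IH\'ES \textbf{69} (1989).

\bibitem{pr} G. Prasad and A. S. Rapinchuk, \emph{Computation of the metaplectic kernel}, Publ. Math. IH\'ES \textbf{84} (1996).

\bibitem{raghunathan} M. S. Raghunathan, \emph{On the congruence subgroup problem}, Publ. Math. IH\'ES \textbf{46} (1976); \emph{II}, Invent. Math. \textbf{85} (1986).

\bibitem{ry} M. Reeder and J.-K. Yu, \emph{Epipelagic representations and invariant theory}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem{sg} A. Salehi Golsefidy, \emph{Counting lattices in simple Lie groups: the positive characteristic case}, Duke Math. J. \textbf{161} (2012).

\bibitem{schlichting} G. Schlichting, \emph{Operationen mit periodischen Stabilisatoren}, Arch. Math. \textbf{34} (1980).

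\bibitem{shalev} A. Shalev, \emph{Growth functions, $p$-adic analytic groups, and groups of finite coclass}, J. London Math. Soc. \textbf{46} (1992).

\bibitem{sims} C. C. Sims, \emph{Enumerating $p$-groups}, Proc. London Math. Soc. \textbf{15} (1965).

\bibitem{stichtenoth} H. Stichtenoth, \emph{\"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik I}, Arch. Math. \textbf{24} (1973).

\bibitem{venkataramana} T. N. Venkataramana, \emph{On superrigidity and arithmeticity of lattices in semisimple groups over local fields of arbitrary characteristic}, Invent. Math. \textbf{92} (1988).

\end{thebibliography}

\end{document}
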